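\documentclass[10pt]{amsart}
\usepackage{amssymb, fullpage, hyperref}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}[introtheorem]{Proposition}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{introdefinition}[introtheorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Counting intersections of modular geodesics with ternary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
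\subjclass[2020]{Primary 11E16; Secondary 11E20, 11H06}
\keywords{Binary quadratic forms, modular geodesics, geometry of numbers}

\begin{abstract}
Rickards showed that the intersections of closed geodesics of two coprime fundamental discriminants on the modular curve are counted by a divisor sum of Gross--Zagier type. We give a short elementary proof. A pair of binary quadratic forms is completed to a $3\times3$ matrix, whose columns span a sublattice of $\Z^3$. By Minkowski's convex body theorem, every sublattice satisfying one index condition and one congruence arises from exactly two classes of pairs. These sublattices can be listed by hand.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An intersection of two closed geodesics on the modular curve corresponds to a pair of indefinite binary quadratic forms, up to simultaneous equivalence. In \cite[Theorem 3]{Ric21}, Rickards counts the pairs with prescribed invariants. The proof is sketched there and completed, in greater generality, in Sections 4--6 of \cite{Ric23}. It constructs one pair using the local-global principle for quaternion algebras, computes the order generated by that pair, and counts the maximal orders above it through the theory of Eichler orders. For compact Shimura curves, Bruinier, Li, and M\"oller \cite{BLM26} have since derived such counts from the Siegel--Weil formula.

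The model for this result is Proposition 6.1 of Gross and Zagier \cite{GZ85}, which treats definite forms using class groups and units of a biquadratic field. Class numbers of pairs of forms were also computed by Hardy and Williams \cite{HW89} and Morales \cite{Mor91} under coprimality conditions, which Bir\'o \cite{Bir25} removed.

In this paper, we obtain Rickards' formula from a single two-to-one map, which settles the existence of pairs and their number at the same time. The count uses Minkowski's theorem, the Chinese remainder theorem, and Hensel's lemma. It needs no quaternion algebras, Hasse principle, reciprocity law, or class groups.

\subsection*{Overview of the main results}

Write $[A,B,C]$ for the integral form $As^2+Bst+Ct^2$. The group $\Gamma=\PSL(2,\Z)$ acts on forms on the right by substitution, and preserves the pairing
\[B_\Delta([A_1,B_1,C_1],[A_2,B_2,C_2]):=B_1B_2-2A_1C_2-2A_2C_1,\]
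for which $B_\Delta(q,q)=\disc(q)$. Throughout, $D_1,D_2\equiv0,1\pmod 4$ and $n\equiv D_1D_2\pmod 2$ are integers with
\[N:=\frac{D_1D_2-n^2}{4}\neq0.\]
\begin{itemize}
\item Let $p(n)$ be the number of $\Gamma$-orbits of pairs $(q_1,q_2)$ with $\disc(q_i)=D_i$ and $B_\Delta(q_1,q_2)=n$.
\item If $D_1,D_2$ are coprime and $p\mid N$ is prime, let $\epsilon(p)$ be the Kronecker symbol $\left(\frac{D_i}{p}\right)$ for an $i$ with $p\nmid D_i$. The choice of $i$ is immaterial, as $D_1D_2\equiv n^2\pmod{4p}$. Extend $\epsilon$ completely multiplicatively to the positive divisors of $N$.
\item Let $K=\Q(\sqrt{D_1D_2})$ and $L=\Q(\sqrt{D_1},\sqrt{D_2})$, and let $r_{L/K}(\mathfrak a)$ count the integral ideals of $L$ with relative norm $\mathfrak a$.
\end{itemize}

\begin{introtheorem}[Rickards]\label{thmmain}
Let $D_1,D_2>1$ be coprime fundamental discriminants, and let $|n|<\sqrt{D_1D_2}$. Then
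\[p(n)=2\sum_{d\mid N}\epsilon(d)=2r_{L/K}\left(\left\langle\frac{\sqrt{D_1D_2}-n}{2}\right\rangle\right).\]
This number is zero if and only if some prime with $\epsilon(p)=-1$ divides $N$ to an odd power. Otherwise, it equals $2\prod_{p\mid N,\ \epsilon(p)=1}(v_p(N)+1)$.
\end{introtheorem}

The proof counts the following objects instead of pairs.

\begin{introdefinition}
A subgroup $\Lambda\subseteq\Z^3$ is \textit{admissible} if it has index $2|N|$ and the form
\[f(x,y,z):=\frac{D_2x^2-2nxy+D_1y^2-z^2}{4N}\]
takes integer values on $\Lambda$.
\end{introdefinition}

\begin{introproposition}\label{propbij}
The number $p(n)$ is twice the number of admissible lattices.
\end{introproposition}

\begin{introproposition}\label{propcount}
If $D_1,D_2$ are coprime, then there are exactly $\sum_{d\mid N}\epsilon(d)$ admissible lattices.
\end{introproposition}

Neither proposition requires the discriminants to be positive or fundamental, so together they also prove Proposition 6.1 of \cite{GZ85}. Summing over $n$ gives the total intersection number $\Int(D_1,D_2)$ of the closed geodesics of discriminant $D_1$ with those of discriminant $D_2$.

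\begin{introcorollary}[Rickards]\label{cortotal}
If $D_1,D_2>1$ are coprime fundamental discriminants, then
\[\Int(D_1,D_2)=2\sum_{\substack{n^2<D_1D_2\\ n\equiv D_1D_2\ (2)}}\ \sum_{d\mid\frac{D_1D_2-n^2}{4}}\epsilon(d).\]
\end{introcorollary}

Section \ref{secpairs} proves Proposition \ref{propbij}, and Section \ref{seccount} proves Proposition \ref{propcount} and Theorem \ref{thmmain}. Section \ref{secgeod} deduces Corollary \ref{cortotal}. For completeness, it also proves the other theorem stated in the introduction of \cite{Ric21}, which concerns Conway's topograph.

\subsection*{Acknowledgments}
The ingredients are classical. Studying binary forms inside a ternary form by means of the adjoint form goes back to Gauss \cite[Arts.~278--286]{Gauss}, and the two lemmas of Section \ref{secpairs} are standard facts about $v^2-uw$. Finding a zero of a ternary form in a congruence lattice is the geometry of numbers approach to Legendre's theorem; see Davenport and Hall \cite{DH48} and Cochrane and Mitchell \cite{CM98}. Cremona and Rusin \cite{CR03} and D.~Simon \cite{Sim06} parametrize conics by binary forms with prescribed discriminants. Solving a conic takes one suitable lattice, and the point of this paper is that counting all of them gives Theorem \ref{thmmain}. We have not compared our argument with the proofs in \cite{HW89,Mor91,Bir25}, and claim no priority over them for any individual step.

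\section{From pairs of forms to lattices}\label{secpairs}

\subsection{The standard conic}

View a form as the row vector $(A,B,C)$. Then $B_\Delta(q,q')=qEq'^{\,T}$, where
\[E=\begin{pmatrix}0&0&-2\\0&1&0\\-2&0&0\end{pmatrix},\qquad\text{and $E^{-1}$ is the matrix of }\ \kappa(u,v,w):=v^2-uw.\]
Let $\nu(s,t)=(s^2,st,t^2)^T$, and for $\gamma\in\Gamma$ define $\rho(\gamma)\in\SL(3,\Z)$ by $\rho(\gamma)\nu(\xi)=\nu(\gamma\xi)$. The action of $\gamma$ on forms is $q\mapsto q\rho(\gamma)$. Invariance of the discriminant says that $\rho(\gamma)E\rho(\gamma)^T=E$, and inverting this shows that $\rho(\gamma)$ preserves $\kappa$.

\begin{lemma}\label{lemaut}
The group $\rho(\Gamma)$ has index $2$ in the group of all $h\in\SL(3,\Z)$ that preserve $\kappa$.
\end{lemma}
\begin{proof}
The first column of $h$ is a primitive solution of $v^2=uw$. Then $u,w$ are coprime, so the column is $\delta\nu(s,t)$ with $\delta=\pm1$ and $s,t$ coprime. Multiplying $h$ on the left by an element of $\rho(\Gamma)$, we make it $\delta\nu(1,0)$.

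The third column $(u,v,w)^T$ is a zero of $\kappa$, and its pairing with the first column forces $w=\delta$. It is therefore $\delta\nu(k,1)$ for some $k\in\Z$, and we make $k=0$ by applying $\rho\left(\begin{smallmatrix}1&-k\\0&1\end{smallmatrix}\right)$. The second column is orthogonal to the other two, so now $h=\diag(\delta,1,\delta)$. Finally, $\diag(-1,1,-1)$ preserves $\kappa$ but is not in $\rho(\Gamma)$, because the top left entry of $\rho(\gamma)$ is a square.
\end{proof}

\subsection{Standard bases}

The matrix of $f$ is $G^{-1}$, where
\[G=\begin{pmatrix}D_1&n&0\\n&D_2&0\\0&0&-4N\end{pmatrix},\qquad\det G=-16N^2.\]
Hence the matrix of $f$ in a basis of an admissible lattice has determinant $(2N)^2/\det G=-1/4$. Call a basis $e_1,e_2,e_3$ \textit{standard} if it is positively oriented and $f(ue_1+ve_2+we_3)=v^2-uw$.

\begin{lemma}\label{lembasis}
Every admissible lattice $\Lambda$ has a standard basis.
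\end{lemma}
\begin{proof}
Choose real coordinates in which $f=\pm X^2\pm Y^2\pm Z^2$. In these coordinates $\Lambda$ has covolume $1/2$. Minkowski's theorem states that a convex subset of $\R^3$, symmetric about $0$ and of volume more than $8$ times the covolume, contains a non-zero lattice point. As $4\pi/3>4$, the open unit ball contains some non-zero $e_1\in\Lambda$. The integer $f(e_1)$ has absolute value less than $1$, so $f(e_1)=0$. We may take $e_1$ primitive.

The bilinear form $b(\xi,\eta)=f(\xi+\eta)-f(\xi)-f(\eta)$ is integral on $\Lambda$, with determinant $-2$. In a basis beginning with $e_1$, its matrix has first row $(0,a,c)$, so $\gcd(a,c)^2$ divides $2$. Thus there is an $e_3\in\Lambda$ with $b(e_1,e_3)=-1$. Replacing $e_3$ by $e_3+f(e_3)e_1$, we also have $f(e_3)=0$. On $\Z e_1+\Z e_3$ the form $b$ has determinant $-1$, so this plane is an orthogonal direct summand of $\Lambda$. If $e_2$ generates its complement, then comparing determinants gives $f(e_2)=1$. Choose the sign of $e_2$ to make the orientation positive.
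\end{proof}

\subsection{Rows and columns}

\begin{proof}[Proof of Proposition \ref{propbij}]
Let $\mathcal M$ be the set of integral $3\times3$ matrices $M$ with $\det M>0$ and
\begin{equation}\label{eqrows}
MEM^T=G.
\end{equation}
The group $\Gamma$ acts on $\mathcal M$ by $M\mapsto M\rho(\gamma)$. We count the orbits in two ways.

First read $M$ by rows. Equation \eqref{eqrows} says that the first two rows are a pair $(q_1,q_2)$ counted by $p(n)$, and that the third row is orthogonal to both and has discriminant $-4N$. Given such a pair $q_i=[A_i,B_i,C_i]$, its orthogonal complement is a line, since $N\neq0$. Expanding shows that this line contains the integral form
\begin{equation}\label{eqJ}
J=[A_1B_2-A_2B_1,\ 2(A_1C_2-A_2C_1),\ B_1C_2-B_2C_1],\qquad\disc(J)=n^2-D_1D_2=-4N.
\end{equation}
The third row must then be $\pm J$, and exactly one sign gives $\det M>0$. So $\mathcal M$ is in $\Gamma$-equivariant bijection with the set of pairs, and it has $p(n)$ orbits.

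Now read $M$ by columns. Taking inverses, \eqref{eqrows} is equivalent to
\[M^TG^{-1}M=E^{-1},\qquad\text{that is,}\qquad f(M\xi)=\kappa(\xi)\text{ for all }\xi,\]
and it forces $\det M=2|N|$. Thus $M\in\mathcal M$ if and only if $M\Z^3$ is admissible and the columns of $M$ are a standard basis of it. By Lemma \ref{lembasis}, every admissible lattice occurs. Its standard bases are the matrices $Mh$, with $h\in\SL(3,\Z)$ preserving $\kappa$, and they form two $\Gamma$-orbits by Lemma \ref{lemaut}.
\end{proof}

\section{Counting admissible lattices}\label{seccount}

\subsection{The divisor sum}

\begin{proof}[Proof of Proposition \ref{propcount}]
By the Chinese remainder theorem, an admissible lattice is the same as a choice, for each prime $p$, of a sublattice $\Lambda\subseteq\Z_p^3$ of index $p^{v_p(2N)}$ with $f(\Lambda)\subseteq\Z_p$. Fix $p$, and put $g=v_p(N)$. By symmetry, assume that $p\nmid D_1$.

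With $Y=y-nx/D_1$, we have
\[f=\frac{x^2}{D_1}-\frac{z^2-D_1Y^2}{4N}.\]
Integrality of $f$ forces $z=Y+2Z$ with $Z\in\Z_p$. This is no condition for odd $p$, and is a condition of index $2$ for $p=2$. Then $z^2-D_1Y^2=4P$, where
\[P=Z^2+ZY+\tfrac{1-D_1}{4}Y^2\]
has coefficients in $\Z_p$ and discriminant $D_1$. So, in the coordinates $(x,Y,Z)$, we must count the sublattices $\Lambda\subseteq\Z_p^3$ of index $p^g$ on which $p^g\mid P$.

If $\left(\frac{D_1}{p}\right)=-1$, then $P$ has no non-trivial zero modulo $p$. Hence $p^g\mid P$ if and only if $p^{\lceil g/2\rceil}$ divides both $Y$ and $Z$. This defines a lattice of index $p^{2\lceil g/2\rceil}$, so there is one $\Lambda$ if $g$ is even and none if $g$ is odd.

If $\left(\frac{D_1}{p}\right)=1$, then Hensel's lemma gives $P=\lambda\mu$, with linear forms $\lambda,\mu$ that are independent modulo $p$. Given $\Lambda$, write $\lambda(\Lambda)=p^a\Z_p$ and $\mu(\Lambda)=p^c\Z_p$. A group is not a union of two proper subgroups, so some vector of $\Lambda$ has both $v_p(\lambda)=a$ and $v_p(\mu)=c$. Therefore $a+c\geq g$. On the other hand, $\Lambda$ lies in the lattice
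\[\{p^a\mid\lambda,\ p^c\mid\mu\},\]
of index $p^{a+c}$. So $a+c=g$, and $\Lambda$ equals this lattice. Conversely, all $g+1$ lattices of this shape with $a+c=g$ qualify.

In both cases the count is $\sum_{j=0}^g\left(\frac{D_1}{p}\right)^j$, which is $1$ if $p\nmid N$. The product over all primes is
\begin{equation}\label{eqprod}
\prod_{p\mid N}\ \sum_{j=0}^{v_p(N)}\epsilon(p)^j=\sum_{d\mid N}\epsilon(d).
\end{equation}
\end{proof}

\subsection{The ideal count}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Propositions \ref{propbij} and \ref{propcount} give the first equality. (All forms counted are primitive, as the $D_i$ are fundamental.) The vanishing criterion and the product formula are read off from \eqref{eqprod}.

For the second equality, let $\alpha=(\sqrt{D_1D_2}-n)/2$, which satisfies $\alpha^2+n\alpha=N$. Since $D_1D_2$ is fundamental, $\mathcal O_K=\Z[\alpha]$, and so $\mathcal O_K/\langle\alpha\rangle\cong\Z/N\Z$. It follows that $\langle\alpha\rangle=\prod_{p\mid N}\mathfrak p^{v_p(N)}$, with a single prime $\mathfrak p$ of residue field $\mathbb F_p$ for each $p$.

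Choose $i$ with $p\nmid D_i$. The quadratic extension $L/K$ is generated by $(D_i+\sqrt{D_i})/2$, whose minimal polynomial has discriminant $D_i$, a unit at $\mathfrak p$. Reducing this polynomial modulo $\mathfrak p$ shows that $\mathfrak p$ splits in $L$ if $\epsilon(p)=1$, and is inert if $\epsilon(p)=-1$. In either case $r_{L/K}(\mathfrak p^g)=\sum_{j=0}^g\epsilon(p)^j$. As $r_{L/K}$ is multiplicative, $r_{L/K}(\langle\alpha\rangle)$ equals \eqref{eqprod}.
\end{proof}

\begin{example}
Take $(D_1,D_2,n)=(5,8,2)$, so that $N=9$ and $\epsilon(3)=-1$. The only admissible lattice is given by $3\mid x-y$, $3\mid z$, and $2\mid y-z$. The columns of
\[M=\begin{pmatrix}1&1&-1\\1&-2&-1\\-3&0&-3\end{pmatrix}\]
are a standard basis. The first two rows of $M$ and of $M\diag(-1,1,-1)$ give the two classes counted by $p(2)$:
\[([1,1,-1],[1,-2,-1])\qquad\text{and}\qquad([-1,1,1],[-1,-2,1]).\]
\end{example}

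\section{Intersection numbers}\label{secgeod}

This section translates the count into geometry. Its results are from \cite{Ric21}, and we claim no novelty for the arguments. The Farey picture used below is standard; see \cite{Ser85,Sim22}.

\subsection{The total intersection number}

Let $q=[A,B,C]$ be primitive, with positive non-square discriminant $D$. Let $\ell_q$ be the geodesic in the upper half plane from $(-B-\sqrt D)/2A$ to $(-B+\sqrt D)/2A$. The stabilizer $\Gamma_q$ of $q$ is infinite cyclic, and $\Gamma_q\backslash\ell_q$ is the closed geodesic of $q$.

The number $\Int(q_1,q_2)$ counts the transverse intersections of two such closed geodesics, with multiplicity. That is, it counts the forms $q_2'\sim q_2$ for which $\ell_{q_2'}$ crosses a fixed half-open fundamental segment for $\Gamma_{q_1}$ on $\ell_{q_1}$. Each geodesic crossing $\ell_{q_1}$ has exactly one $\Gamma_{q_1}$-translate crossing that segment. Two geodesics cross if and only if their endpoints interlace on $\mathbb P^1(\R)$, whence
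\begin{equation}\label{eqint}
\Int(q_1,q_2)=\left|\{(q_1',q_2'):q_i'\sim q_i,\text{ and the roots of $q_1',q_2'$ interlace}\}/\Gamma\right|.
\end{equation}
The number $\Int(D_1,D_2)$ is the sum of $\Int(q_1,q_2)$ over the classes of primitive forms $q_i$ of discriminant $D_i$.

\begin{proof}[Proof of Corollary \ref{cortotal}]
Let $\theta,\theta'$ be the roots of $q_1$, and let $n=B_\Delta(q_1,q_2)$, so that $n\equiv D_1D_2\pmod 2$. The formula for the resultant of two quadratics, together with \eqref{eqJ}, gives
\[4A_1^2\,q_2(\theta,1)\,q_2(\theta',1)=\disc(J)=n^2-D_1D_2.\]
So the roots of $q_1,q_2$ interlace if and only if $n^2<D_1D_2$. Sum \eqref{eqint} over all classes, sort the pairs by $n$, and apply Theorem \ref{thmmain}.
\end{proof}

\subsection{Rivers}

The topograph of $q$ is the planar tree dual to the Farey tessellation, where the region at $s/t\in\mathbb P^1(\Q)$, in lowest terms, is labelled by $q(s,t)$. Its \textit{river} consists of the edges between regions with labels of opposite signs. The orientation-preserving automorphisms of the planar tree form the group $\Gamma$. A superposition of the topographs of $q_1,q_2$ is thus an element $\gamma\in\Gamma$, and it displays the pair $(q_1,q_2\rho(\gamma))$ on one tree.

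\begin{theorem}[{\cite[Theorem 5]{Ric21}}]
Up to shifting the two rivers by their periods, there are exactly $\Int(q_1,q_2)$ superpositions in which the rivers meet and cross.
\end{theorem}
\begin{proof}
The roots of a form $q$ cut $\mathbb P^1(\R)$ into an arc where $q>0$ and an arc where $q<0$. Hence the river is dual to the Farey edges crossed by $\ell_q$. Its two ends converge to the roots, and the branches on its two banks have their ends in the two respective arcs.

Rivers with a common end share a root, hence also its conjugate, and so coincide. Otherwise, one river meets and crosses another exactly when its ends lie in branches on opposite banks. So two rivers meet and cross if and only if the roots interlace.

The shifts of the river of $q$ by its periods are the elements of $\Gamma$ fixing both ends, and these form $\Gamma_q$. Superpositions modulo periods are therefore the double cosets $\Gamma_{q_2}\gamma\Gamma_{q_1}$. These index the $\Gamma$-orbits of pairs $(q_1',q_2')$ with $q_i'\sim q_i$, and \eqref{eqint} finishes the proof.
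\end{proof}

\end{document}
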